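\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\std}{\mathrm{std}}

\begin{document}

\title[Small contact surgeries and a symplectic cut]{Small contact surgeries, Lagrangian disks,\\ and a symplectic cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway, Etnyre and Tosun determined which contact $(r)$--surgeries on Legendrian knots in the standard $3$--sphere are symplectically fillable for $r\in(0,1]$. We give a simpler proof of their theorem. All coefficients $r<1$ are excluded by one symplectic cut and an observation about first homology, without Heegaard Floer theory. The Stein filling associated with a decomposable disk comes from a handle slide.
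\end{abstract}

\maketitle

\section{Introduction}

Legendrian surgery takes fillable contact manifolds to fillable ones \cite{El90,EH,We}. Surgery with a positive contact coefficient often does not \cite{LS}, and one would like to know when fillability survives. For small coefficients on knots in the standard sphere, Conway, Etnyre and Tosun found the answer. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Conway--Etnyre--Tosun \cite{CET}]\label{main}
Let $M_r$ be the result of contact $(r)$--surgery on a Legendrian knot $L\subset(S^3,\xi_\std)$, where $r\in(0,1]$ is rational.
\begin{enumerate}
\item $M_r$ has a strong symplectic filling exactly when $r=1$ and $L$ is the boundary of a Lagrangian disk in $(B^4,\omega_\std)$.
\item Every minimal strong filling of $M_1$ is exact and has the homology of $S^1\times D^3$.
\item $M_1$ has a Stein filling exactly when $L$ is the boundary of a regular Lagrangian disk in $(B^4,\omega_\std)$.
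\item If $L$ is the boundary of a decomposable Lagrangian disk, then $M_1$ has a Stein filling.
\end{enumerate}
\end{theorem}

Regular and decomposable disks are defined in Section~\ref{sec:dec}.

\begin{remark}
As in \cite{CET}, contact $(r)$--surgery is taken with all stabilizations negative. The proof shows that (1) also holds for weak fillings. For integer coefficients, the equivalence of weak and strong fillability is due to Mark and Tosun \cite{MT}.
\end{remark}

\subsection{The proof and earlier work}
There is a Weinstein cobordism $W$ from $M_1$ to $S^3$ with a single $2$--handle. Following \cite{CET}, we attach $W$ to a minimal filling of $M_1$ and recognize the $4$--ball. This produces the Lagrangian disk and proves (2). We also obtain (3) as in \cite{CET}, from the description of regular disks by Eliashberg, Ganatra and Lazarev \cite{EGL}. The other three steps are done differently.

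The main change concerns $r<1$. The original argument has two cases. When $tb(L)=-1$, it uses a vanishing theorem for the Heegaard Floer contact invariant \cite{MTnat}. Otherwise it passes from $M_r$ to $M_1$ along a path in the Farey graph, attaching one of Gay's $2$--handles \cite{Gay} at each step and restoring strong convexity in between. We pass from $M_r$ to $M_1$ in one step, by a symplectic cut in the sense of Lerman \cite{Le95}. The cut is a version of Gay's handle for non-integral framings; related cobordisms appear in \cite{MT,Wen}. It gives a filling of $M_1$ in which the meridian of $L$ is torsion, whereas the meridian has infinite order in every filling of $M_1$. No distinction of cases is needed.

Next, to obtain a filling from a disk, we use the Liouville flow to squeeze $W$ into a neighborhood of $S^3$ and the disk. The complement is a filling of $M_1$ by construction. This replaces the normalization of contact forms near $L$ carried out in \cite{CET}.

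Finally, \cite{CET} proves (4) by building Weinstein structures tangent to each elementary Lagrangian cobordism. Statement (4) concerns only the $3$--manifold $M_1$, and we deduce it from the handle slide of Ding and Geiges \cite{DG09}. The argument imitates the usual handle decomposition of the exterior of a ribbon disk.

\begin{remark}
Breen, Roy and Wang \cite{BRW} recently proved that all Lagrangian disks in Weinstein $4$--manifolds are regular up to deformation equivalence. Together with (1) and (3), this shows that $M_1$ is Stein fillable whenever it is strongly fillable. Their proof develops a theory of Stein structures on nearly Lefschetz fibrations, and we do not use it.
\end{remark}

\section{Background}

This section collects the results that we quote and proves one lemma on minimality. Lagrangian disks are properly embedded, transverse to the boundary, and have Legendrian boundary. An \emph{exceptional sphere} is an embedded symplectic sphere of square $-1$, and \emph{minimal} means that there is none. When gluing along contact boundaries, we rescale and insert pieces of symplectizations as needed.

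\subsection{Contact and transverse surgery}\label{sec:surgery}
A thin neighborhood of the positive transverse push-off of $L$ has coordinates in which $\xi_\std=\ker(d\phi+\rho^2d\theta)$. Here the $\theta$--circles are meridians $\mu$, and the $\phi$--circles give the contact framing of $L$. With $s=-\rho^2\in[-\delta,0]$, the contact form is
\[
\alpha=d\phi-s\,d\theta ,
\]
and we extend it over the rest of $S^3$. For $a>0$, let $E_a$ be the result of replacing the neighborhood by $T^2\times[-\delta,a]$, with $\alpha$ given by the same formula. The characteristic foliation of $\partial E_a$ is spanned by $\partial_\theta+a\,\partial_\phi$. When $a=1/r$ its leaves are circles of slope $r$. Collapsing them gives a closed manifold on which $\alpha$ is a smooth contact form \cite{Le01}. This operation is inadmissible transverse surgery, and its result is $M_r$ \cite[Section~2]{Con}:
\[
M_r=E_{1/r}\big/(\text{orbits of }\partial_\theta+\tfrac1r\partial_\phi\text{ in }\partial E_{1/r}).
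\]
The smooth surgery coefficient is $tb(L)+r$. So $H_1(M_r)$ is generated by $\mu$, and it is finite when $r\in(0,1)$.

We use three moves in contact surgery diagrams.
\begin{enumerate}
\item[(S1)] Contact $(+1)$--surgery on a knot is cancelled by Legendrian surgery on its push-off \cite[Proposition~8]{DG01}.
\item[(S2)] Contact $(+1)$--surgery on a standard Legendrian unknot in a Darboux ball has the same effect as attaching a Weinstein $1$--handle \cite[Theorem~4]{DG09}.
\item[(S3)] Let $L_1,L_2$ be disjoint Legendrian knots in a contact manifold, and let $L_2^+$ be a push-off of $L_2$ with one extra positive twist. After $(+1)$--surgery on $L_2$, the knot $L_1$ is Legendrian isotopic to any Legendrian band sum $L_1\# L_2^+$ \cite[Proposition~1]{DG09}.
\end{enumerate}
In a standard neighborhood $J^1S^1$ of $L_2$, the knot $L_2^+$ is the $1$--jet of a small function with two simple zeros. Scaling the function to zero is a Legendrian isotopy from $L_2^+$ to $L_2$.

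\subsection{Weinstein handles}\label{sec:handles}
A contact manifold is Stein fillable if and only if it bounds a Weinstein domain \cite{CE,El90}. If a Weinstein cobordism consists of one $2$--handle, then its lower boundary is the result of $(+1)$--surgery on the belt circle in its upper boundary.

By (S1), attaching a $2$--handle to $M_1$ along a push-off of $L$ gives a Weinstein cobordism $(W,\lambda_W)$ from $M_1$ to $(S^3,\xi_\std)$ with belt circle $L$. We arrange that $\lambda_W$ restricts to the standard contact form $\alpha_\std$ on $S^3$. The co-core $C\subset W$ is a Lagrangian disk with $\partial C=L$, and the Liouville field $v$ is tangent to it. The backward trajectory of $v$ through any point of $W\setminus C$ leaves $W$ through $M_1$.

We also need two facts about a weak filling $(Y,\omega)$.
\begin{enumerate}
\item[(F1)] The form $\omega$ extends over a $2$--handle attached along any Legendrian knot in $\partial Y$, giving a weak filling of the Legendrian surgery \cite[Section~2]{EH}.
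\item[(F2)] If $\omega|_{\partial Y}$ is exact, then $\omega$ can be deformed near $\partial Y$ to make $Y$ a strong filling \cite[Proposition~4.1]{El04}.
\end{enumerate}

\subsection{Fillings of the sphere}
If $Z$ is a strong filling of $S^3$ inducing $\alpha_\std$, write $\widehat Z=Z\cup(\R^4\setminus B^4)$ for its completion.

\begin{theorem}[Gromov \cite{Gr}, McDuff \cite{McD}; see {\cite[Theorem~9.4.2]{MS}}]\label{GM}
If $\widehat Z$ is minimal, then there is a symplectomorphism $\widehat Z\to(\R^4,\omega_\std)$ equal to the identity outside a compact set.
\end{theorem}

Blowing down shows that every strong filling of $(S^3,\xi_\std)$ has negative definite intersection form. The next lemma is a form of an observation of Etnyre; see \cite[Section~2.2]{CET}. We prove it from McDuff's result that, in a closed symplectic $4$--manifold, the class of an exceptional sphere contains an embedded $J$--holomorphic sphere for a dense set of tame $J$ \cite[Lemma~3.1]{McD}.

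\begin{lemma}\label{minimal}
If $X$ is a minimal strong filling of $M_1$ and $Z=X\cup W$, then $\widehat Z$ is minimal.
\end{lemma}

\begin{proof}
Suppose $\widehat Z$ contains an exceptional sphere $S$. Truncate $\widehat Z$ at a large round sphere and collapse the Hopf circles to a line at infinity $\ell$, disjoint from $S$. On the resulting closed manifold choose a tame $J$ that makes $\ell$ holomorphic and is cylindrical on a collar of $\partial X$ in $X$. This means that $\omega=d(t\alpha)$ and $\alpha\circ J=dt$ on the collar.

Every nonconstant $J$--holomorphic sphere missing $\ell$ lies in the interior of $X$. Otherwise, consider its part above a generic level of the collar. There $\omega$ has a primitive extending $t\alpha$, and $\alpha\circ J=dt$ makes this primitive negative along the oriented boundary. By Stokes' theorem that part has nonpositive area, which is impossible.

Now take $J_k\to J$ and embedded $J_k$--holomorphic spheres $S_k$ in the class $[S]$. A subsequence converges to a nodal $J$--holomorphic curve. Since $S\cdot\ell=0$ and $\ell\cdot\ell=1$, positivity of intersections shows that the limit misses $\ell$. So it lies in the interior of $X$, and so does $S_k$ for large $k$. This contradicts the minimality of $X$.
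\end{proof}

\subsection{Symplectic cuts}\label{sec:cuts}
Let $c$ be a regular value of a function $H$ that generates a Hamiltonian circle action near $\{H=c\}$. Delete $\{H>c\}$ and collapse the orbits in $\{H=c\}$. The result is a symplectic orbifold, and the symplectic form on $\{H<c\}$ is unchanged \cite{Le95}. The function $\sqrt{c-H}$ is a radial coordinate normal to the collapsed locus. Singular points arise only from collapsed orbits with nontrivial stabilizer.

\section{Lagrangian fillings}

In this section we construct fillings of $M_1$ from Lagrangian disks, and then decide when they can be Stein.

\subsection{Neighborhoods of Lagrangian disks}

\begin{proposition}\label{disk}
If $L$ bounds a Lagrangian disk $D\subset(B^4,\omega_\std)$, then $M_1$ is strongly fillable.
\end{proposition}

\begin{proof}
It is enough to embed a copy of $W$ in $B^4$ with upper boundary $\partial B^4$.

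\smallskip\noindent
{\bf Step 1:} {\em A neighborhood $U$ of $S^3\cup C$ in $W$ embeds symplectically in $B^4$ by a map $\Phi$ that is the identity on $S^3$.}

The standard Liouville form $\lambda_\std$ is closed on $D$ and vanishes on $L$. Hence $\lambda_\std|_D=df$ with $f|_L=0$. As $D$ is transverse to $S^3$, we can extend $f$ to a function $F$ on $B^4$ that vanishes on $S^3$. The primitive $\lambda_\std-dF$ still restricts to $\alpha_\std$ on $S^3$, so its Liouville field points outward. It restricts to zero on $D$, so its Liouville field is tangent to $D$.

The backward Liouville flows now identify collars of $S^3$ in $W$ and in $B^4$, symplectically and taking $C$ to $D$. Extend this identification to a diffeomorphism $C\to D$. The relative Lagrangian neighborhood theorem extends it further to $\Phi$. (Choose Lagrangian complements to $TC$ and $TD$ that correspond over a smaller collar, and apply Moser's argument relative to that collar.)

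\smallskip\noindent
{\bf Step 2:} {\em The neighborhood $U$ contains a copy of $W$.}

Let $\chi\geq0$ be a function on $W$ vanishing exactly on $S^3$, and let $\psi_\tau$, $\tau\geq0$, be the flow of $\chi v$. The compact sets $\psi_\tau(W)$ are nested. Their intersection consists of the points whose backward trajectories stay in $W$, so it is $S^3\cup C$. Thus $\psi_\tau(W)\subset U$ for some $\tau$.

Since $\mathcal L_{\chi v}\lambda_W=\chi\lambda_W$, the hypersurface $\psi_\tau(M_1)$ is contactomorphic to $M_1$, and along it $v$ points transversely into $\psi_\tau(W)$. The closure of $B^4\setminus\Phi(\psi_\tau(W))$ is therefore a strong filling of $M_1$.
\end{proof}

\subsection{Regular and decomposable disks}\label{sec:dec}
A Lagrangian disk $D\subset B^4$ is \emph{regular} \cite{EGL} if the standard Weinstein structure is homotopic to one whose Liouville field is tangent to $D$, through structures for which $D$ is Lagrangian with Legendrian boundary. We quote two results.
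\begin{enumerate}
\item[(R1)] For a regular disk, the homotopy can be chosen to end at a Weinstein handlebody in which $D$ is the co-core of the last $2$--handle \cite[Proposition~2.3]{EGL}.
\item[(R2)] Every Weinstein filling of $(S^3,\xi_\std)$ has a diffeomorphism to $B^4$ under which its Weinstein structure is homotopic to the standard one \cite[Section~16.2]{CE}.
\end{enumerate}

\begin{proposition}\label{regular}
$M_1$ is Stein fillable if and only if $L$ bounds a regular disk.
\end{proposition}

\begin{proof}
If $L$ bounds a regular disk, remove the last handle in (R1). What remains is a Weinstein domain with boundary $M_1$.

Conversely, let $X$ be a Stein filling. Then $X\cup W$ is a Weinstein filling of $S^3$ whose Liouville field is tangent to $C$. Apply (R2) and pass to completions. By Moser's argument \cite[Proposition~11.8]{CE}, we may assume that the homotopy consists of Weinstein structures on $(\R^4,\omega_\std)$ whose Liouville forms are standard outside a compact set. The completion of $C$ is then conical at infinity, over the image of $L$ under a coorientation-preserving contactomorphism of $S^3$. Such a contactomorphism is contact isotopic to the identity \cite{El92}. So after a Hamiltonian isotopy that is homogeneous at infinity, the cone is over $L$ itself. Intersecting with a large ball and rescaling gives a regular disk bounded by $L$.
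\end{proof}

A Lagrangian disk is \emph{decomposable} \cite{EHK} if it is built, starting from the empty link, by Legendrian isotopies, births and pinch moves. A birth adds a standard unknot in a Darboux ball disjoint from the link. A pinch move replaces two facing cusps of a front by two parallel strands, so it is a Legendrian band sum along a short band.

\begin{proposition}\label{decomposable}
If $L$ bounds a decomposable disk, then $M_1$ is Stein fillable.
\end{proposition}

\begin{proof}
Write $M(\Lambda)$ for the result of $(+1)$--surgery on every component of a Legendrian link $\Lambda$. We show that $M(\Lambda)$ is Stein fillable at each stage of the construction of the disk. At the start, $M(\emptyset)=S^3$. An isotopy changes nothing, and a birth adds a Weinstein $1$--handle by (S2).

A disk with $n$ births has $n-1$ pinch moves. Its boundary is connected, so every pinch move joins two different components. Suppose that one of them turns $\Lambda=L_1\cup L_2\cup\Lambda_0$ into $\Lambda'=(L_1\#L_2)\cup\Lambda_0$. Take $L_2^+$ to be a small vertical shift of $L_2$ in the front, with its extra twist away from the band, and attach the band to the shifted cusp. By (S3),
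\[
M(\Lambda)\cong M\bigl((L_1\#L_2^+)\cup L_2\cup\Lambda_0\bigr).
\]
By (S1), one Legendrian surgery turns this into $M((L_1\#L_2^+)\cup\Lambda_0)$. The small isotopy from $L_2^+$ to $L_2$ carries the band along, so this last manifold is $M(\Lambda')$. Thus a pinch move adds a Weinstein $2$--handle.
\end{proof}

\section{Positive contact surgeries}

We first describe the fillings of $M_1$, and then use the description to exclude $r<1$.

\begin{proposition}\label{one}
Let $X$ be a minimal strong filling of $M_1$. Then $L$ bounds a Lagrangian disk in $(B^4,\omega_\std)$. Moreover, $X$ is exact and has the homology of $S^1\times D^3$, with $H_1(X)$ generated by $\mu$.
\end{proposition}

\begin{proof}
Let $Z=X\cup W$. Lemma~\ref{minimal} and Theorem~\ref{GM} identify $\widehat Z$ with $\R^4$, by the identity outside a compact set. The completion of $C$ becomes a Lagrangian plane that agrees with the cone over $L$ outside some ball. Rescaling gives the required disk.

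Since $Z$ is acyclic and is obtained from $X$ by attaching one $2$--handle, $\widetilde H_k(X)\cong H_{k+1}(Z,X)$ is $\Z$ for $k=1$ and zero otherwise. The generator is the attaching circle. It lies in $M_1$, so $\mu$ also generates $H_1(X)$. Finally, the obstruction to extending a Liouville form from a neighborhood of $\partial X$ to all of $X$ lies in $H^2(X,\partial X;\R)\cong H_2(X;\R)=0$.
\end{proof}

The first assertion of the next lemma is known \cite{MT}.

\begin{lemma}\label{weak}
Every weak filling $(Y,\omega)$ of $M_1$ can be deformed to a strong filling. Consequently $\mu$ has infinite order in $H_1(Y)$.
\end{lemma}

\begin{proof}
By (S1) and (F1), $Y$ embeds symplectically in a weak filling $Z$ of $(S^3,\xi_\std)$. By (F2) and Theorem~\ref{GM}, $Z$ is negative definite. Classes coming from $H_2(M_1;\R)$ have square zero, so they vanish in $H_2(Z;\R)$. Hence $\omega|_{M_1}$ is exact, and (F2) applies to $Y$. Blowing down does not change $H_1(Y)$, so the second assertion follows from Proposition~\ref{one}.
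\end{proof}

\begin{proposition}\label{cut}
If $r\in(0,1)$, then $M_r$ is not weakly fillable.
\end{proposition}

\begin{proof}
Suppose it is. Since $M_r$ is a rational homology sphere, it has a strong filling by (F2). After rescaling, the completion of this filling has an end
\[
\bigl([1,\infty)\times M_r,\ \omega=d(t\alpha)\bigr),
\]
with $\alpha$ as in Section~\ref{sec:surgery}. Over the solid torus $\{s>0\}\subset M_r$, the vector field $u=\partial_\theta+\partial_\phi$ generates a circle action with Hamiltonian
\[
H=-t\alpha(u)=t(s-1).
\]
Put $c=2(1/r-1)>0$. As $s\leq 1/r$, the region $\{H\geq c\}$ lies in $\{t\geq2,\ s>1\}$. It is closed in the completed filling, and $c$ is a regular value of $H$. Cut along $\{H=c\}$ as in Section~\ref{sec:cuts}, discard the part $t>3$, and call the result $Y$.

The action is free except over the core $\{s=1/r\}$ of the solid torus. So $Y$ has at most one singular point, and it lies at $t=2$. A small neighborhood of this point is a standard ball modulo a finite cyclic subgroup of $U(2)$. Its boundary is a tight lens space, which is Stein fillable \cite{Ho}. Replace the neighborhood by a rescaled filling of the lens space. Now $Y$ is a compact symplectic manifold.

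We claim that $Y$ is a weak filling of $M_1$. Its boundary $\{t=3\}$ is $E_b$ with the orbits of $u$ in $\partial E_b$ collapsed, where $b=1+c/3<1/r$. Choose a diffeomorphism $g\colon[-\delta,b]\to[-\delta,1]$ that is the identity for $s\leq0$ and a translation near $b$. The map $s\mapsto g(s)$ identifies $\partial Y$ with $M_1$, and it pulls the contact form of $M_1$ back to
\[
\alpha'=d\phi-g(s)\,d\theta .
\]
Away from the collapsed circle, $\omega|_{\partial Y}=3\,d\alpha$ and
\[
\alpha'\wedge d\alpha=\alpha\wedge d\alpha>0 .
\]
Near that circle $g$ is a translation, so $\omega|_{\partial Y}=3\,d\alpha'$. Thus $\alpha'\wedge\omega>0$ on all of $\partial Y$, which proves the claim.

The construction did not touch $\{1\}\times M_r$, nor the annulus $[1,3]\times\mu$ for a meridian $\mu$ in $\{s=0\}$. So $\mu\subset\partial Y$ is homologous in $Y$ to $\mu\subset\{1\}\times M_r$. Since $H_1(M_r)$ is finite, $\mu$ is torsion in $H_1(Y)$. This contradicts Lemma~\ref{weak}.
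\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{cut} excludes $r<1$. Any strong filling of $M_1$ can be blown down to a minimal one, so Propositions~\ref{disk} and~\ref{one} give (1) and (2). Parts (3) and (4) are Propositions~\ref{regular} and~\ref{decomposable}.
\end{proof}

\end{document}
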